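\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Diff}{\mathsf{Diff}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{There are no exotic cocycles over groups of $C^1$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a manifold and $\rho$ an arbitrary homomorphism from $\Diff^1_c(M)$ to a Polish group. Any discontinuity of $\rho$ is recorded by a closed subgroup of the target, its separating group. We show that this subgroup has no nontrivial continuous homomorphism to a group with a bi-invariant metric. Consequently, when $M$ is closed, every cocycle of $\Diff^1_c(M)$ with values in a Polish module is continuous. This is a partial answer to Mann's question on automatic continuity for diffeomorphism groups.
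\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth manifold of dimension $n\geq 1$ without boundary, and $\Diff^r_c(M)$ is the group of $C^r$ diffeomorphisms joined to the identity by a compactly supported isotopy. A homomorphism $\rho$ from this group to a Polish group $H$ is called \emph{continuous} if it is continuous on the diffeomorphisms supported in each compact set. Its \emph{separating group} $S(\rho)$ is the closed subgroup of $H$ generated by the limits $\lim\rho(f_i)$, where $f_i\to\id$ with supports in a common compact set. By the closed graph theorem, $\rho$ is continuous exactly when $S(\rho)$ is trivial.

A topological group is \emph{SIN} if its topology comes from a bi-invariant metric. Examples are metrizable abelian or compact groups, and unitary groups of separable $\mathrm{II}_1$ factors. Our main result is the following.

\begin{theorem}\label{main}
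Let $H$ be any Polish group and $\rho:\Diff^1_c(M)\to H$ any homomorphism. Then every continuous homomorphism from $S(\rho)$ to a SIN group is trivial. In particular, the commutator subgroup of $S(\rho)$ is dense in $S(\rho)$.
\end{theorem}

Mann \cite{Mann}, extending work of Rosendal--Solecki \cite{RS} and Rosendal \cite{R}, showed that every homomorphism from the homeomorphism group of a compact manifold to a separable group is continuous. She asked whether this also holds for diffeomorphism groups \cite[Question 5.8]{Mann}. The published results in that direction restrict the target. Hurtado \cite{Hurtado} treats homomorphisms between groups of smooth diffeomorphisms, and Chen and Mann \cite{CM} treat actions on countable sets and on $1$-manifolds. Continuity is a hypothesis in the orbit classification for diffeomorphism groups in \cite{CM2}.

The obstacle for general targets is this. The diagonal argument of \cite{Mann, CM} controls $\rho$ on elements supported in certain tiny balls. Homeomorphisms near the identity can inflate these balls until boundedly many families of them cover $M$, but a diffeomorphism near the identity hardly changes volume. One learns only that $S(\rho)$ is generated by small subgroups. This is no contradiction even for abelian groups, as the space $L^0$ of measurable functions shows.

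Theorem \ref{main} gets past this obstacle. If $\rho$ is continuous modulo a closed normal subgroup $A$, then $S(\rho)\subset A$. A nontrivial solvable Hausdorff group never has dense commutator subgroup, so we obtain:

\begin{corollary}\label{ext}
Let $A$ be a closed normal subgroup of a Polish group $H$, and suppose that $A$ is SIN or solvable. A homomorphism $\Diff^1_c(M)\to H$ is continuous as soon as its projection to $H/A$ is.
\end{corollary}

Taking $H=A\rtimes\Diff^1_c(M)$ gives the statement in the title.

\begin{corollary}\label{cocycle}
Let $M$ be closed, and let $\Diff^1_c(M)$ act continuously by automorphisms on a Polish group $A$ that is SIN or solvable. Then every map $c:\Diff^1_c(M)\to A$ satisfying $c(fg)=c(f)\,(f\cdot c(g))$ is continuous.
\end{corollary}

Thus abstract and continuous first cohomology agree for all Polish modules, with no local convexity assumption. One may also take $A=C(X,K)$, where $K$ is a compact metrizable group and $X$ is any compact metric space with a continuous action. Then the corollary says that every skew product action on $X\times K$ by homeomorphisms that translate the fibers is continuous.

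Lie groups behave quite differently. A nonzero derivation $\delta$ of the field $\R$ gives a discontinuous cocycle $g\mapsto\delta(g)g^{-1}$ from $\mathrm{SL}_2(\R)$ to its Lie algebra.

The first half of the proof works in higher regularity. Fix a chart $\R^n\subset M$ and put $Q=(-1,1)^{n-1}$. A \emph{$\vartheta$-thin set of period $t$} is a set of the form $Z\times Q$, where
\[
Z=\{\xi\in(\tfrac18,\tfrac78):\dist(\xi-c,t\Z)<\vartheta t\},\qquad c\in\R .
\]

\begin{theorem}[The thin support property]\label{thin}
Let $1\le r\le\infty$, $r\neq n+1$, and let $\rho:\Diff^r_c(M)\to H$ be a homomorphism to a Polish group. For each symmetric identity neighborhood $O\subset S(\rho)$ there is $\vartheta>0$ with the following property. Suppose that $f_i\to\id$ with supports in a compact subset of a $\vartheta$-thin set of period at most $\vartheta$, and that $\rho(f_i)\to s$. Then $s$ is a limit of products of $640$ conjugates, in $S(\rho)$, of elements of $O$.
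\end{theorem}

What matters here is that $\vartheta$ does not shrink as the period tends to $0$.

These results fall short of a full answer to Mann's question. For $r=1$ we do not exclude a nontrivial separating group with no SIN quotients. For $r\geq2$ we do not know whether even Corollary \ref{cocycle} holds.

\medskip

To prove Theorem \ref{main} we run the diagonal argument on periodic diffeomorphisms instead of those with small support. Periodic diffeomorphisms move a definite proportion of a chart, and many different elements can be stored in a single period and then recovered by small translations. This gives Theorem \ref{thin}. Combined with Rokhlin towers, it also controls elements that are periodic only on short blocks. Finally, an element of $S(\rho)$ almost commutes with suitable lifts of small translations, and in class $C^1$ this lets us approximate a conjugate of it by a product of two block periodic elements.

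The separating group and Lemma \ref{stab} are modeled on the separating space and the stability lemma of Banach algebra theory \cite{JS, Sinclair}. The use of commutators to restrict an element to a subset follows \cite{R, Mann, CM}. The displacement identity in Lemma \ref{gen} is from \cite{BIP}.

\section{Proof of the thin support property}

In this section $r\neq n+1$ is arbitrary. We use the theorem of Epstein, Mather and Thurston \cite{Epstein, Mather, Thurston} that $\Diff^r_c(\R^n)$ is simple, hence perfect. We also use two facts about homomorphisms between Polish groups: a continuous surjective one is open \cite[Theorem 1.2.6]{BK}, and one with analytic graph is continuous \cite[9.10, 14.12]{Kechris}.

\paragraph{Notation.}
For compact $K\subset M$, let $T(K)$ be the identity component of the Polish group of $C^r$ diffeomorphisms supported in $K$. It is an open subgroup. Fix a compact set $M_0$ containing the cube $[-3,3]^n$ of our chart, and put $G=T(M_0)$.

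Let $\Gamma$ be the closure of the graph of $\rho$ in $G\times H$, let $\pi:\Gamma\to G$ be the projection, and let $S=\ker\pi$. The other projection identifies $S$ with a closed subgroup of $S(\rho)$. We regard $G$ as a dense subgroup of $\Gamma$ via $g\mapsto(g,\rho(g))$. So $G$ has two topologies. Neighborhoods and closed subgroups of $G$, and the notation $f_i\to\id$, refer to the $C^r$ topology. A bar over a subset of $\Gamma$ denotes closure in $\Gamma$. We write ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$.

For a closed subgroup $T\subset G$ put $S_T=\overline T\cap S$. Its elements are the limits in $\Gamma$ of sequences $f_i\in T$ with $f_i\to\id$. The map $\pi:\overline T\to T$ is open, so for every identity neighborhood $W\subset\Gamma$,
\begin{equation}\label{open}
S_TW\ \text{ contains an identity neighborhood of }T .
\end{equation}
For open $U\subset M$, let $S_U$ be the closure of the union of the groups $S_{T(K)}$ over compact $K\subset U\cap M_0$. When $U\subset M_0$ we put $G_U=\Diff^r_c(U)$, so that $S_U\subset\overline{G_U}$.

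\begin{lemma}\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] $S_U$ is normal in $S$, and ${}^gS_U=S_{g(U)}$ for $g\in G$.
\item[(b)] The action of $g\in G$ on $S_U$ depends only on $g|_U$. If $U\cap U'=\emptyset$, then $S_U$ and $S_{U'}$ commute.
\item[(c)] If $U\subset U_1\cup\dots\cup U_k$, then $S_U\subset\overline{S_{U_1}\cdots S_{U_k}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_i\to\id$ and $K\subset U$ is compact, then $f_i(K)$ eventually lies in a fixed compact subset of $U$. This gives normality. The rest of (a) and (b) follows from the definitions.

For (c), let $s=\lim f_i$, where $f_i\in T(K)$, $K\subset U$ and $f_i\to\id$. Fragmentation with a partition of unity \cite[Chapter 2]{Banyaga} gives compact sets $K_j\subset U_j\cap M_0$ and, for large $i$, factorizations $f_i=f_{i,1}\cdots f_{i,k}$ with $f_{i,j}\in T(K_j)$ and $f_{i,j}\to\id$. By \eqref{open}, $f_{i,j}=\sigma_{i,j}\gamma_{i,j}$ with $\sigma_{i,j}\in S_{T(K_j)}$ and $\gamma_{i,j}\to1$ in $\Gamma$. If $\gamma\in\Gamma$ is near $1$, then $\pi(\gamma)(K_j)\subset U_j$, so by (a) $\gamma$ conjugates $S_{T(K_j)}$ into $S_{U_j}$. Now move all the $\gamma_{i,j}$ to the right and let $i\to\infty$.
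\end{proof}

For an identity neighborhood $O\subset S$, let $\nb Ok$ be the closure of the set of products of $k$ conjugates, by elements of $S$, of elements of $O\cup O^{-1}$.

\begin{lemma}\label{equi}
For each $O$ there are identity neighborhoods $O'\subset O$ in $S$ and $V(O)$ in $G$ such that ${}^g\nb{O'}k\subset\nb Ok$ for all $g\in V(O)$ and all $k$.
\end{lemma}

\begin{proof}
Take a symmetric identity neighborhood $W\subset\Gamma$ with $W^3\cap S\subset O$. Put $O'=W\cap S$, and use \eqref{open} to choose $V(O)\subset SW$. If $g=\sigma\gamma$ with $\sigma\in S$ and $\gamma\in W$, then $g$ sends each $S$-conjugate of $x\in O'$ to an $S$-conjugate of ${}^\gamma x\in O$.
\end{proof}

We keep the notation $O'$ and $V(O)$ from now on. A \emph{box} is a product of open intervals in $(-3,3)^n$. We will twice use the following identity, valid in any group:
\begin{equation}\label{root}
[w,h^B]=[wv,h]\,[v,{}^{h^B}w],\qquad\text{where } v={}^{h}w\cdot{}^{h^2}w\cdots{}^{h^{B-1}}w .
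\end{equation}
It follows from ${}^h(wv)=v\cdot{}^{h^B}w$.

\begin{lemma}\label{gen}
Let $U$ be a finite disjoint union of boxes and $V$ an identity neighborhood in $G$. Every element of $S_U$ is a limit of products of four commutators, each of the form $[u,v]$ or $[u,h]$ with $u,v\in S_U$ and $h\in G_U\cap V$.
\end{lemma}

\begin{proof}
Suppose first that $U$ is a box. We claim that the elements $[u,g]$, with $u\in S_U$ and $g\in G_U$, generate a dense subgroup of $S_U$.

Let $K\subset U$ be compact, let $K'\subset U$ be a closed box containing $K$ in its interior, and put $T=T(K')$. Let $E$ be the closed subgroup generated by the $[u,g]$ with $u\in S_T$ and $g\in T$. It is normal in $\overline T$, and $S_T/E$ is central in the Polish group $\overline T/E$. Since $\overline T=S_TT$, the commutator subgroup of $\overline T/E$ is the image of $[T,T]$. This image is therefore an analytic set. By perfectness $T(K)\subset[T,T]$, so the homomorphism $T(K)\to\overline T/E$ has analytic graph and is continuous. Hence $S_{T(K)}\subset E$, which proves the claim.

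Call $g$ a \emph{flow element} if it lies in a continuous one-parameter subgroup of $T(K)$ for some compact $K\subset U$. By simplicity, flow elements generate $G_U$. We have $[u,gg']=[u,g'][{}^{g'}u,g]$ and $[u,g]^{-1}=[{}^gu,g^{-1}]$. So a dense subset of $S_U$ consists of products $c=c_1\cdots c_k$ with $c_i=[u_i,g_i]$, where the $g_i$ are flow elements. We may assume that $u_i\in S_{U_0}$ and that the flows are supported in $U_0$, for a box $U_0$ with closure in $U$.

Choose a flow element $\alpha$ such that $U_0,\alpha(U_0),\dots,\alpha^k(U_0)$ are disjoint, and set
\[
F=\prod_{i=0}^{k-1}{}^{\alpha^i}(c_{i+1}\cdots c_k),\qquad u=\prod_{i=1}^k{}^{\alpha^i}u_i,\qquad g=\prod_{i=1}^k{}^{\alpha^i}g_i .
\]
Then $g$ is a flow element, and $[F,\alpha]=c\prod_{i=1}^k{}^{\alpha^i}c_i^{-1}$. Thus $c=[F,\alpha][u,g]$.

If $U$ has several components, multiply such expressions over the components. By Lemma \ref{local}, the elements $[F,\alpha][u,g]$, with $\alpha$ and $g$ flow elements, are again dense in $S_U$. Each flow element is a power of an element of $G_U\cap V$, so \eqref{root} finishes the proof.
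\end{proof}

Say that $x\in S$ \emph{extends $u\in S_U$ from $U$} if $u^{-1}x$ commutes with $G_U$, and hence with $S_U$. Then $[u,v]=[x,v]$ for $v\in S_U$, and $[u,h]=[x,h]$ for $h\in G_U$. So if $u$ has an extension in $\nb{O'}k$, then
\begin{equation}\label{extract}
[u,v],\ [u,h]\in\nb O{2k}\qquad\text{for all }v\in S_U,\ h\in G_U\cap V(O).
\end{equation}
Small extensions come from the following diagonal argument.

\begin{lemma}\label{stab}
Let $T_1\supset T_2\supset\cdots$ be closed subgroups of $G$, and $O\subset S$ an identity neighborhood. For infinitely many $j$, every $s\in S_{T_j}$ satisfies $ss'\in O$ for some $s'\in S_{T_{j+1}}$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $s_j\in S_{T_j}$ for each $j\geq j_0$. Take a symmetric identity neighborhood $W\subset\Gamma$ with $W^4\cap S\subset O$, and cover $\Gamma$ by translates $\gamma_jW$, $j\geq j_0$. We construct nested closed sets $F_j\subset G$, with diameters tending to $0$ in a complete metric, such that $F_{j+1}\cap\gamma_jW=\emptyset$. Their common point then lies in no $\gamma_jW$, a contradiction.

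Each $F_j$ will lie in a left coset of $T_j$ and have nonempty interior $F_j^\circ$ relative to that coset. Start with $F_{j_0}=T_{j_0}$. If $F_j^\circ$ misses $\gamma_jW$, let $F_{j+1}=fV\subset F_j^\circ$, where $f\in F_j^\circ$ and $V$ is a small closed identity neighborhood in $T_{j+1}$.

Otherwise pick $f\in F_j^\circ\cap\gamma_jW$. Choose $p\in T_j\cap Ws_j$ so close to $\id$ that $fp\in F^\circ_j$. Put $F_{j+1}=fpV\subset F_j^\circ$, where $V$ is as before and also $V\subset S_{T_{j+1}}W$, using \eqref{open}. If $fpv\in\gamma_jW$ with $v\in V$, then $pv\in W^2$. Hence $s_js'\in W^4$ for some $s'\in S_{T_{j+1}}$, contrary to the choice of $s_j$.
\end{proof}

For open $I\subset(-2,2)$ we abbreviate $S_{I\times Q}$ and $G_{I\times Q}$ to $S_I$ and $G_I$, and we call $Z$ thin when $Z\times Q$ is. Let $\tau_t\in G$ be the flow of a smooth vector field equal to $\partial_1$ on $[-2,2]^n$. Given an integer $m\geq8$, put $P=1/m$ and
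\[
\Delta(x)=\prod_{l=0}^{m-1}{}^{\tau_{lP}}x .
\]
If $I\subset(0,2P)$ is an interval of length at most $P$, this is a continuous homomorphism on $\overline{G_I}$. A \emph{cell} is one of the five intervals $C=(c,c+P/2)$ with $c=0,P/5,\dots,4P/5$. Its \emph{core} is $C^*=(c+P/8,c+3P/8)$. The translates $C^*+lP$ of the five cores, $0\le l<m$, cover $(\frac18,\frac78)$.

\begin{proposition}\label{per}
For each $O$ there is $m\geq 8$ such that $\Delta(S_C)\subset\nb O{16}$ for every cell $C$.
\end{proposition}

\begin{proof}
Put $O_1=O'$, $O_2=O_1'$ and $O_3=O_2'$. For $m=2^j$, let $T_j$ be the closure in $G$ of $\Delta(G_{(0,P)})$. These groups decrease. Take $j$ as in Lemma \ref{stab} for $O_3$, so large that $\tau_t\in V(O)\cap V(O_2)$ for $|t|\le P=2^{-j}$. Put $C=(0,P/2)$, $E=\bigcup_l(C+lP)$ and $\tau=\tau_{-P/2}$.

Let $u\in S_C$. Then $\Delta(u)\in S_{T_j}$, so $e=\Delta(u)s'$ lies in $O_3$ for some $s'\in S_{T_{j+1}}$. Consider
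\[
[e,\tau]=\Delta(u)\,[s',\tau]\,({}^\tau\Delta(u))^{-1}\in\nb{O_2}2 .
\]
For $f\in T_{j+1}$ the diffeomorphism $[f,\tau]$ is the identity on $E\times Q$, so $[s',\tau]$ commutes with $G_E$. So does ${}^\tau\Delta(u)$, because $E-P/2$ is disjoint from $E$. Thus $[e,\tau]$ extends $\Delta(u)$ from $E\times Q$.

By \eqref{extract}, $\Delta([u,v])$ and $\Delta([u,h])$ lie in $\nb{O_1}4$ whenever $u,v\in S_C$ and $h\in G_C$ is so close to $\id$ that $\Delta(h)\in V(O_1)$. Lemma \ref{gen} gives $\Delta(S_C)\subset\nb{O_1}{16}$. For the other cells, conjugate by $\tau_c\in V(O)$.
\end{proof}

For a cell $C$, fix smooth functions $\chi_0,\dots,\chi_{m-1}$ with disjoint supports in $(-3,3)^n$, such that $\chi_l=1$ on $(C+lP)\times Q$. For small $\mathbf b=(b_0,\dots,b_{m-1})$ define
\[
a_{\mathbf b}(\xi)=\xi-\sum_l b_l\chi_l(\xi)e_1 .
\]
This element of $G$ translates $(C+lP)\times Q$ by $-b_l$, and $a_{\mathbf b}\to\id$ as $\mathbf b\to0$.

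\begin{proof}[Proof of Theorem \ref{thin}]
Given an identity neighborhood $O\subset S$, we find $\vartheta$ such that
\begin{equation}\label{thineq}
S_Z\subset\nb O{640}\quad\text{for every $\vartheta$-thin set $Z$ of period $t\le\vartheta$.}
\end{equation}
Take $m$ from Proposition \ref{per} for $O''$. Choose $\vartheta\le P/8$ so small that, for each cell, $a_{\mathbf b}\in V(O')$ whenever $\max|b_l|\le\vartheta$. Fix a cell $C$, and put $Z_l=Z\cap(C^*+lP)$ and $U=\bigcup_lZ_l$. There are five cells, so by Lemma \ref{local}(c) it suffices to show that $S_U\subset\nb O{128}$.

Choose $b_l\in[0,t)$ so that $Z_l-lP+b_l$ lies in the $\vartheta t$-neighborhood of $lt/m+t\Z$. These $m$ sets are disjoint and contained in $C$. Given $y_l\in S_{Z_l}$, put
\[
u=\prod_l{}^{\tau_{b_l-lP}}y_l\in S_C,\qquad x={}^{a_{\mathbf b}}\Delta(u)\in\nb{O'}{16}.
\]
The element $x$ is a product of $m^2$ translates of the $y_l$, supported in disjoint sets. Among them are $y_0,\dots,y_{m-1}$ themselves, and the others are supported off $U\times Q$. So $x$ extends $\prod_l y_l$ from $U\times Q$. Such products are dense in $S_U$. Hence \eqref{extract} and Lemma \ref{gen} give $S_U\subset\nb O{128}$.
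\end{proof}

\section{Proof of Theorem \ref{main}}

Now $r=1$. Let $\phi$ be a continuous homomorphism from $S(\rho)$ to a group with a bi-invariant metric $d$, and put $|s|=d(\phi(s),1)$. On $S$ this function is continuous, symmetric, subadditive and invariant under conjugation by $S$. It need not be invariant under $G$.

Put $Q_0=(-\frac12,\frac12)^{n-1}$. Any compact subset of $M$ is covered by the sets $(\frac14,\frac34)\times Q_0$ of finitely many charts. Let $M_0$ contain the cubes $[-3,3]^n$ of all these charts. By Lemma \ref{local}(c), it is enough to show that $|\cdot|$ vanishes on $S_{(1/4,3/4)\times Q_0}$ in a given chart.

If $|\cdot|\le\eps/k$ on $O$, then $|\cdot|\le\eps$ on $\nb Ok$. So by \eqref{thineq}, for each $\eps>0$ there is $\vartheta(\eps)\in(0,1)$ such that $|\cdot|\le\eps$ on $S_Z$ whenever $Z$ is $\vartheta(\eps)$-thin of period at most $\vartheta(\eps)$.

\begin{proof}[Proof of Theorem \ref{main}]
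Fix $\eps>0$. Choose $O$ such that $|\cdot|\le\eps$ on $\nb O{16}$, and take $m=1/P$ from Proposition \ref{per} for $O'$. Fix a cell $C$, and let
\[
D=(\tfrac14,\tfrac34)\cap\bigcup_l(C^*+lP),\qquad s\in S_{D\times Q_0}.
\]
We will prove that $|s|\le14\eps$. By Lemma \ref{local}(c) this gives $|\cdot|\le70\eps$ on $S_{(1/4,3/4)\times Q_0}$, and the theorem follows.

\paragraph{Step 1: constants and slabs.}
Choose an integer $q\geq1/\vartheta(\eps/m)$, and put $N=q^m$ and $\eps_1=\eps/N^2$. Choose $O_1$ such that $|\cdot|\le\eps_1$ on $\nb{O_1}{641}$.

Fix a smooth function $\chi$ supported in $(-3,3)^n$ and equal to $1$ on $[-2,2]^n$. For $\theta>0$ and an integer $\ell\geq4$, consider the maps
\begin{equation}\label{h}
h(\xi)=\xi+\theta\,\chi(\xi)\,\beta(\xi_1)\,e_1,\qquad\beta\text{ smooth},\quad 0\le\beta\le1,\quad|\beta'|\le\frac2{(\ell-1)\theta}.
\end{equation}
Their $C^1$ distance to the identity is at most a constant times $\theta+1/\ell$. So we can fix $\ell$ such that, for all small $\theta$, every such $h$ lies in $V(O_1)$. This is the only place where we use $r=1$.

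Next fix an integer $L\geq\ell/\vartheta(\eps_1)$ and put $\Lambda=N^2L$. Finally put $\theta=P/\Pi$, where $\Pi$ is a multiple of $\Lambda$. We choose $\Pi$ last, so that $\theta$ is as small as the argument below requires. In particular $4\Lambda\theta<P/8$, and all thin sets that occur have small enough period.

The \emph{slabs} are the intervals $I_j=(j\theta,(j+1)\theta)$. A \emph{sequence} will mean a family $x=(x_j)_{j\in\Z}$ in $S_{I_0}$, with $x_j=1$ unless $I_j\subset(0,2)$. Sequences are multiplied termwise, and
\[
x\mapsto\hat x=\prod_j{}^{\tau_{j\theta}}x_j
\]
is a homomorphism to $S$. We write $|x|$ for $|\hat x|$. The shift $(Rx)_j=x_{j-1}$ corresponds to conjugation by $\tau_\theta$. For $A\subset\Z$, the sequence $1_Ax$ agrees with $x$ on $A$ and is trivial elsewhere. We say that $x$ \emph{lives in} a subset of $\R$ if that set contains every slab $I_j$ with $x_j\neq1$.

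\paragraph{Step 2: replacing $s$ by an almost invariant sequence.}
Let $\Omega$ be the finite set of group words in letters $X_0,\dots,X_\Lambda$ that have length at most $2\Lambda$ and total exponent sum zero.

\begin{lemma}\label{inv}
There is a sequence $x$, living in the $\theta$-neighborhood of $D$, such that $|s|\le|x|+2\eps$ and such that, for each $\omega\in\Omega$, the image of $\omega(x,Rx,\dots,R^\Lambda x)$ in $S$ lies in $\nb{O_1'}{641}$.
\end{lemma}

\begin{proof}
We have $\omega(s,\dots,s)=1$. So there are open neighborhoods $W$ of $1$ in $\Gamma$ and $W_1$ of $s$ in $S$, independent of $\theta$, such that
\[
|s^{-1}s'|\le\eps\quad\text{and}\quad\omega(s',{}^\gamma s',\dots,{}^{\gamma^\Lambda}s')\in O_1'
\qquad(\gamma\in W,\ s'\in W_1,\ \omega\in\Omega).
\]
Since $\theta$ is small, \eqref{open} gives $\sigma\in S$ with $\gamma=\sigma\tau_\theta\in W$. Also, \eqref{thineq} gives a thin set $Z$ of period $\theta$, centered on $\theta\Z$, with $S_Z\subset\nb{O_1'}{640}$. For $0\le i\le\Lambda$ put
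\[
Y_i=S_{Z\cap(1/6,\,5/6+i\theta)}\subset S_Z .
\]
These groups increase and are normal in $S$, and ${}^\gamma Y_i\subset Y_{i+1}$ for $i<\Lambda$.

By Lemma \ref{local}(c) there is $s'\in W_1$ of the form $s'=\widehat{x^{(0)}}\zeta$. Here $\zeta\in Y_0$, and $x^{(0)}$ has entries in $S_{I_0\times Q_0}$ and lives in the slabs that meet $D$. By the same lemma, after a small change of $\sigma$ we have $\sigma=\sigma_0\zeta'\hat\kappa$. Here $\kappa$ is a sequence living in $(0,1)$, $\zeta'\in Y_0$, and $\sigma_0\in S_U$, where $U$ is the complement in $M$ of the closure of $(\frac15,\frac45)\times Q_0$.

Define $x^{(i+1)}=\kappa\,(Rx^{(i)})\,\kappa^{-1}$. By normality the entries of $x^{(i)}$ stay in $S_{I_0\times Q_0}$. For $i\le\Lambda$ this sequence lives in $(\frac15,\frac45)$, so its image commutes with $\sigma_0$. Induction on $i$ therefore gives
\[
{}^{\gamma^i}s'\in\widehat{x^{(i)}}\,Y_i\qquad(0\le i\le\Lambda).
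\]

Define a sequence $g$ living in $(0,1)$ by $g_j=g_{j-1}\kappa_j^{-1}$ for $0\le j<1/\theta$, and put $x=gx^{(0)}g^{-1}$. Since $\kappa_j=g_j^{-1}g_{j-1}$ in this range, another induction gives $x^{(i)}=g^{-1}(R^ix)g$. Hence the image of $\omega(x,\dots,R^\Lambda x)$ is conjugate by $\hat g$ to an element of $O_1'S_Z\subset\nb{O_1'}{641}$. Finally, $|s|\le\eps+|x|+|\zeta|\le|x|+2\eps$.
\end{proof}

\paragraph{Step 3: block periodic sequences are small.}
Say that a sequence $y$ is \emph{$p$-periodic on blocks} if $y_{j+p}=y_j$ whenever $j$ and $j+p$ lie in the same block $[iNp,(i+1)Np)$, $i\in\Z$.

\begin{lemma}\label{block}
Let $p=L$ or $p=NL$. If $y$ is $p$-periodic on blocks and lives in the $2\Lambda\theta$-neighborhood of $D$, then $|y|\le3\eps$.
\end{lemma}

\begin{proof}
For $0\le l<m$, put $y^{(l)}_j=y_{j+l\Pi}$ if $I_j\subset C$, and $y^{(l)}_j=1$ otherwise. Each $y^{(l)}$ is $p$-periodic on blocks, because $Np$ divides $\Pi$ and every block on which $y$ is nontrivial lies inside one of the sets $C+lP$.

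Let $d_0(j),\dots,d_{m-1}(j)$ be the base $q$ digits of $\lfloor j/p\rfloor$ modulo $N$, and define
\[
u_j=(y_j^{(0)})^{d_0(j)}\cdots(y_j^{(m-1)})^{d_{m-1}(j)} .
\]
Suppose that $d_l(j)\neq q-1$. Then adding $pq^l$ to $j$ raises $d_l$ by one, and changes neither the other digits nor the block. Hence
\begin{equation}\label{tower}
u_{j+pq^l}\,u_j^{-1}\ \text{ is conjugate in $S_{I_0}$ to }\ y_j^{(l)} .
\end{equation}

Let $\mathcal L$ be the set of $l$ for which $C^*+lP$ meets $D$. Then $y^{(l)}$ is trivial for $l\notin\mathcal L$, and $C+lP\subset(\frac18,\frac78)$ for $l\in\mathcal L$. Put $b_l=pq^l\theta$ for $l\in\mathcal L$, and $b_l=0$ otherwise. As $\theta$ is small, $a_{\mathbf b}\in V(O)$. Also $\Delta(\hat u)\in\nb{O'}{16}$, so
\[
\big|\,{}^{a_{\mathbf b}}\Delta(\hat u)\cdot\Delta(\hat u)^{-1}\big|\le2\eps .
\]
This element is the image of the sequence $f$ with $f_{j+l\Pi}=u_{j+pq^l}u_j^{-1}$ for $I_j\subset C$ and $l\in\mathcal L$, and with all other entries trivial.

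By \eqref{tower}, $f$ agrees with a conjugate of $y$ except at those indices $j+l\Pi$ with $l\in\mathcal L$, $I_j\subset C$ and $d_l(j)=q-1$. For each $l$, the corresponding slabs lie in a $1/q$-thin set of period $pq^{l+1}\theta$. Each $l$ therefore contributes at most $\eps/m$, and $|y|\le2\eps+\eps$.
\end{proof}

\paragraph{Step 4: splitting $x$ into two block periodic sequences.}
For $0\le a,b<N$, let $A_{a,b}$ be the set of $j$ with $\lfloor j/L\rfloor\equiv a+bN\pmod{N^2}$. Take $x$ from Lemma \ref{inv}, and define
\[
y_j=x_{j-aL},\qquad z_j=x_{j-bNL}\;x_{j-bNL-aL}^{-1}\qquad(j\in A_{a,b}).
\]
Then $y$ is $L$-periodic on blocks and $z$ is $NL$-periodic on blocks. So $|y|,|z|\le3\eps$ by Lemma \ref{block}. Put $e=xy^{-1}z^{-1}$. We claim that
\begin{equation}\label{error}
|1_Ae|\le6\eps_1\qquad\text{for each }A=A_{a,b}.
\end{equation}
Summing over the $N^2$ sets $A_{a,b}$ then gives $|e|\le6\eps$. Hence $|x|\le12\eps$ and $|s|\le14\eps$, as required.

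If $b=0$, then $1_Ae$ is trivial. Otherwise put
\[
B=bNL,\qquad w=x\,(R^{aL}x)^{-1},\qquad v=(Rw)\cdots(R^{B-1}w),\qquad u=wv .
\]
On $A$ the sequence $e$ agrees with $w\,(R^Bw)^{-1}$. So \eqref{root}, applied to the shift, gives
\begin{equation}\label{split}
1_Ae=1_A\big(u\,(Ru)^{-1}\big)\cdot[1_Av,R^Bw].
\end{equation}
Both $u$ and $R^Bw$ are values of words in $\Omega$, so their images lie in $\nb{O_1'}{641}$. By conjugation invariance, $|[1_Av,R^Bw]|\le2|R^Bw|\le2\eps_1$.

It remains to treat the first factor of \eqref{split}. The set $A$ is a $\Lambda$-periodic union of runs $[k,k+L)$. Call the intervals
\[
((k-\ell)\theta,\,k\theta)\qquad\text{and}\qquad((k+L)\theta,\,(k+L+\ell)\theta)
\]
the left and right \emph{margins} of the run. Choose $h$ as in \eqref{h}, with $\beta=1$ on each interval $[(k-1)\theta,(k+L-1)\theta]$ and $\beta=0$ outside the intervals $((k-\ell)\theta,(k+L+\ell)\theta)$.

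Over the region where $u$ lives, $h$ acts on slabs as follows. It translates $I_{j-1}$ onto $I_j$ for $j\in A$. It is the identity on the slabs outside the runs and margins. It maps each remaining slab into a margin. By Lemma \ref{local}, $[\hat u,h]$ is thus the product of the image of $1_A(u\,(Ru)^{-1})$ with an element of $S_{Z_-}S_{Z_+}$, where $Z_-$ and $Z_+$ are the unions of the left and of the right margins, intersected with $(\frac18,\frac78)$.

By the choice of $L$, each of $Z_\pm$ lies in a $\vartheta(\eps_1)$-thin set of period $\Lambda\theta$. Moreover $h\in V(O_1)$, so ${}^h\hat u\in\nb{O_1}{641}$ and $|[\hat u,h]|\le2\eps_1$. The first factor of \eqref{split} therefore has size at most $4\eps_1$. This proves \eqref{error}, and with it the theorem.
\end{proof}

\end{document}
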